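# Multi-trace asymptotics of the GUE by inclusion–exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwilliam, Hamilton and Zeinalian determined the degree and leading coefficient of every multi-trace moment of the Gaussian Unitary Ensemble. They deduced all large-$N$ correlation coefficients of multi-trace functions and a multi-trace semicircle law. We give a short proof of these results from Wick's formula alone. Inclusion–exclusion removes the pairings that join two neighbouring factors. The remaining pairings are controlled by the fact that a permutation of $K$ points with no fixed point has at most $K/2$ cycles. One telescoping sum then gives the constants.

## 1. The theorem

Let $X$ be a random $N\times N$ Hermitian matrix with density proportional to $e^{-\operatorname{Tr}X^2/2}$. Its entries are centred and jointly Gaussian, with $\mathbb E[X_{ab}X_{cd}]=\delta_{ad}\delta_{bc}$. For integers $k_1,\dots,k_n\ge0$, put

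$$F=\prod_{r=1}^n\operatorname{Tr}X^{k_r},\qquad p_{k_1,\dots,k_n}(N)=\mathbb EF,\qquad m=\tfrac12\sum_r k_r .$$

Write the even exponents as $2i_1,\dots,2i_q$ and the odd ones as $2j_1+1,\dots,2j_l+1$. Let $I=(i_1,\dots,i_q)$ and $J=(j_1,\dots,j_l)$. Define

$$C_i=\frac1{i+1}\binom{2i}{i},\qquad \alpha_j=(2j+1)\binom{2j}{j},\qquad C_I=\prod_rC_{i_r},\qquad \alpha_J=\prod_s\alpha_{j_s},$$

$$\lambda(i,i')=\frac{i(i+1)\,i'(i'+1)}{i+i'},\qquad 
\mu(J)=\sum_{\substack{\tau\text{ a pairing}\\ \text{of }\{1,\dots,l\}}}\ \prod_{\{r,s\}\in\tau}\frac1{j_r+j_s+1}.$$

Here $\lambda(0,0)=0$ and $\mu(\varnothing)=1$. Note that $\mu(J)=0$ for odd $l$ and $\mu(J)>0$ for even $l$. We write $JJ'$ for the concatenation of two lists.

**Theorem** (Gwilliam–Hamilton–Zeinalian [GHZ]).

**(a) Polynomiality and recurrence.** The function $p=p_{k_1,\dots,k_n}$ is a polynomial in $N$ with nonnegative integer coefficients. It vanishes if $l$ is odd. If $l$ is even, all its exponents have the parity of $m+q$. For $k_1\ge1$,

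$$p_{k_1,\dots,k_n}=\sum_{s=1}^{k_1-1}p_{s-1,\,k_1-s-1,\,k_2,\dots,k_n}+\sum_{r\ge2,\ k_r>0}k_r\,p_{k_1+k_r-2,\,k_2,\dots,\widehat{k_r},\dots,k_n}.$$

**(b) Leading term.** If $l$ is even, then $p$ has degree $m+q$ and leading coefficient $C_I\,\alpha_J\,\mu(J)$.

**(c) Subleading term.** Let $c_i$ be the coefficient of $N^{i-1}$ in $p_{2i}$. If $l=0$, the coefficient of $N^{m+q-2}$ in $p$ is

$$C_I\Big(\sum_r\frac{c_{i_r}}{C_{i_r}}+\sum_{r<s}\lambda(i_r,i_s)\Big).$$

**(d) Correlations.** Let $F,F'$ be two nonconstant products as above. If $l+l'$ is odd, they are uncorrelated for every $N$. In all cases, their correlation coefficient tends to $R(F,F')/\sqrt{R(F,F)R(F',F')}$ as $N\to\infty$, where

$$R(F,F')=\begin{cases}\mu(JJ')-\mu(J)\mu(J')&\text{if } l,l'>0,\\[2pt] \sum_{r,s}\lambda(i_r,i'_s)&\text{if } l=l'=0,\\[2pt] 0&\text{otherwise.}\end{cases}$$

**(e) Multi-trace semicircle law.** For $f_1,\dots,f_n\in\mathbb C[x]$,

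$$\lim_{N\to\infty}\mathbb E\prod_{r=1}^n\frac1N\operatorname{Tr}f_r\Big(\frac X{\sqrt N}\Big)=\prod_{r=1}^n\frac1{2\pi}\int_{-2}^2f_r(x)\sqrt{4-x^2}\,dx .$$

These are the results of Sections 5 and 6 of [GHZ], which its introduction names as the main results. In the numbering of the June 2022 arXiv version:

- (a) is Section 5.1.
- (b) combines Theorems 5.7, 6.2, 6.4 and 6.14.
- (c) is Proposition 6.10 with the value given in Theorem 6.13.
- (d) contains all five cases of Theorem 6.15.
- (e) is Theorem 6.18.

The homological constructions through which [GHZ] reaches (a) are neither used nor reproved here.

## 2. Earlier proofs and what is new

Part (a) is classical. The substance of the theorem is in (b)–(d). Starting from the recurrence, [GHZ] proves these by five inductions and two generating-function computations.

They can also be deduced from the central limit theorem for traces, provided one knows convergence of all moments and the explicit covariance. Johansson [J] showed that Chebyshev polynomials diagonalize this covariance. Its closed form on monomials appears in [DE], and the corresponding count of planar maps goes back to Tutte [T]. The main existing routes, several of which treat more general ensembles, are as follows.

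- **Genus expansion** ([MS, Chapters 1 and 5], [KMS]). One passes to cumulants and bounds connected pairings by Euler's formula. One then identifies the extremal pairings as non-crossing pairings of a disc or an annulus, and enumerates them.
- **Loop equations, stochastic calculus or Stein's method** ([J], [CD], [LLW]). One linearizes around the semicircle law and controls the error separately.
- **Tridiagonal models** ([DE]). One first replaces the GUE by a different random matrix, then estimates its moments by counting weighted paths.
- **Non-backtracking walks** ([S]). Chebyshev-type polynomials count such walks when the nonzero entries have constant modulus. One then determines which tuples of walks contribute to the limit.

The principle that Chebyshev polynomials "prune" Wick diagrams is also known; see [KMS] and the pruned correlators of [NS, GMM]. Exact diagram expansions of Chebyshev moments are reviewed in [LZ, Section 2].

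**What is new here is the proof.** We apply Godsil's inclusion–exclusion for matching polynomials [G] to the Wick sum at finite $N$, before asking which terms are large. For $N=1$, Lemma 1 below is a case of his formula. After this step, the trivial bound on the number of cycles of a fixed-point-free permutation is sharp, and its equality case takes a few lines. The surviving pairings are the familiar "spoke diagrams", or alignments of cycles, of [MS, S].

The argument therefore needs no Euler characteristic, non-crossing enumeration, cumulants, concentration estimates or prior knowledge of the semicircle law. It solves no recurrence. I am not aware of an earlier proof along these lines. The core is Lemmas 1–3, and the only result quoted is Wick's formula.

## 3. Wick's formula

For centred, jointly Gaussian variables $(Z_h)_{h\in H}$, Wick's formula states that

$$\mathbb E\prod_{h\in H}Z_h=\sum_{\pi\text{ a pairing of }H}\ \prod_{\{h,h'\}\in\pi}\mathbb E[Z_hZ_{h'}].$$

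In particular, if $S$ is a set of disjoint pairs, the terms with $\pi\supseteq S$ sum to

$$\prod_{\{h,h'\}\in S}\mathbb E[Z_hZ_{h'}]\ \cdot\ \mathbb E\prod_{h\text{ not covered by }S}Z_h. \tag{1}$$

Put $Y=X/\sqrt N$, and let $k_1,\dots,k_n\ge1$ have sum $K$. Let $H$ be the disjoint union of the *circles* $\mathbb Z/k_1\mathbb Z,\dots,\mathbb Z/k_n\mathbb Z$. Let $\gamma$ be the permutation $h\mapsto h+1$ of $H$. Then

$$\prod_r\operatorname{Tr}Y^{k_r}=\sum_{a:H\to\{1,\dots,N\}}\ \prod_{h\in H}Y_{a(h),a(\gamma h)}.$$

Regard a pairing $\pi$ of $H$ as an involution without fixed points. For a given $a$, its Wick term is $N^{-K/2}$ if $a(h)=a(\gamma\pi h)$ for all $h$, and is zero otherwise. Summing over $a$ gives the standard formula

$$\mathbb E\prod_r\operatorname{Tr}Y^{k_r}=\sum_\pi w(\pi),\qquad w(\pi)=N^{\operatorname{cyc}(\gamma\pi)-K/2}, \tag{2}$$

where $\operatorname{cyc}$ denotes the number of cycles.

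## 4. Removing pairs of neighbours

Let $G_k$ be the simple graph on $\mathbb Z/k\mathbb Z$ that joins neighbouring points. Thus $G_1$ is a point, $G_2$ is a single edge, and $G_k$ is a cycle for $k\ge3$. A *matching* is a set of pairwise disjoint edges, possibly empty. Define

$$M_k(x)=\sum_{S\text{ a matching of }G_k}(-1)^{|S|}x^{k-2|S|},\qquad t_k=\operatorname{Tr}M_k(Y).$$

Let $G$ be the disjoint union of $G_{k_1},\dots,G_{k_n}$, with vertex set $H$.

**Lemma 1.** For every $N$,

$$\mathbb E[t_{k_1}\cdots t_{k_n}]=\sum_{\pi\text{ containing no edge of }G}w(\pi).$$

*Proof.* Fix a matching $S=S_1\sqcup\dots\sqcup S_n$ of $G$, and apply (1). For two neighbouring factors, summing over the index between them gives

$$\sum_b\mathbb E[Y_{ab}Y_{bc}]=\delta_{ac}.$$

So each edge of $S$ replaces its two factors by the identity matrix, and

$$\sum_{\pi\supseteq S}w(\pi)=\mathbb E\prod_r\operatorname{Tr}Y^{k_r-2|S_r|}.$$

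This includes the case where $S$ covers a whole circle, which leaves $\operatorname{Tr}Y^0=N$.

Multiply by $(-1)^{|S|}$ and sum over $S$. The right side becomes $\mathbb E[t_{k_1}\cdots t_{k_n}]$. On the left, the coefficient of $w(\pi)$ is $\sum_{S\subseteq\pi\cap E(G)}(-1)^{|S|}$. This is $1$ if $\pi$ contains no edge of $G$, and $0$ otherwise. ∎

**Lemma 2.** Let $\zeta_1,\zeta_2,\dots$ be independent centred real Gaussians with $\operatorname{Var}\zeta_k=k$. Then

$$\mathbb E[t_{k_1}\cdots t_{k_n}]=\mathbb E[\zeta_{k_1}\cdots\zeta_{k_n}]+O(1/N).$$

*Proof.* Let $\pi$ contain no edge of $G$. Then $\gamma\pi$ has no fixed point, because $\gamma\pi h=h$ would pair $h$ with $h-1$. Hence

$$\operatorname{cyc}(\gamma\pi)\le K/2,$$

with equality exactly when $(\gamma\pi)^2=\mathrm{id}$. In the case of equality $w(\pi)=1$, and otherwise $w(\pi)\le1/N$. By Lemma 1, it remains to count the cases of equality.

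The condition $(\gamma\pi)^2=\mathrm{id}$ says that $\pi(h+1)=\pi(h)-1$ for all $h$. In other words, $\pi$ maps each circle bijectively onto a circle and reverses its direction.

No circle is mapped to itself. Indeed, if $\pi(h)=h+d$ for an integer $d$, then $\pi(h+\lfloor d/2\rfloor)=h+\lceil d/2\rceil$. So $\pi$ would fix a point or pair two neighbours.

Thus $\pi$ pairs off circles of equal length. Conversely, two distinct circles of length $k$ have exactly $k$ direction-reversing bijections between them, and none uses an edge of $G$. The number of cases of equality is therefore

$$\sum_{\tau\text{ a pairing of }\{1,\dots,n\}}\ \prod_{\{r,s\}\in\tau}k_r\,\delta_{k_r,k_s}.$$

By Wick's formula, this is $\mathbb E[\zeta_{k_1}\cdots\zeta_{k_n}]$. ∎

## 5. Returning to powers

The $M_k$ are essentially the Chebyshev polynomials:

$$M_k(z+z^{-1})=z^k+z^{-k}+\delta_{k,2}. \tag{3}$$

This classical identity is immediate for $M_1=x$ and $M_2=x^2-1$. For $k\ge3$ it follows from the same inclusion–exclusion. Expand $(z+z^{-1})^k$ as a sum of words in $z,z^{-1}$, with positions indexed by $\mathbb Z/k\mathbb Z$. Call the edge $\{h,h+1\}$ *bad* if the word has $z$ at $h$ and $z^{-1}$ at $h+1$. The bad edges of a word form a matching. The words in which all edges of a given matching $S$ are bad sum to $(z+z^{-1})^{k-2|S|}$. So $M_k(z+z^{-1})$ is the sum of the words with no bad edge, and these are the two constant words.

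For a polynomial $f$, write $f(z+z^{-1})=\sum_{k\in\mathbb Z}\hat f_kz^k$, so that $\hat f_{-k}=\hat f_k$. By (3), $f=(\hat f_0-\hat f_2)+\sum_{k\ge1}\hat f_kM_k$. Taking traces,

$$\operatorname{Tr}f(Y)=N\sigma(f)+\xi(f),\qquad\text{where}\quad\sigma(f)=\hat f_0-\hat f_2,\quad \xi(f)=\sum_{k\ge1}\hat f_k\,t_k. \tag{4}$$

The binomial theorem gives $\sigma(x^{2j+1})=0$ and $\sigma(x^{2i})=\binom{2i}i-\binom{2i}{i+1}=C_i$. Put

$$e_i=\xi(x^{2i})/C_i,\qquad o_j=\xi(x^{2j+1})/\alpha_j.$$

Then (4) gives, for every product $F$ in the Theorem, the exact identity

$$F=C_I\,\alpha_J\,N^{m+q}\,\Phi,\qquad \Phi=\prod_{r=1}^q\Big(1+\frac{e_{i_r}}N\Big)\prod_{s=1}^l o_{j_s}. \tag{5}$$

**Lemma 3.** Up to $O(1/N)$, each joint moment of the $e_i$ and $o_j$ equals that of a centred Gaussian family $(\bar e_i,\bar o_j)$ with

$$\mathbb E[\bar o_j\bar o_{j'}]=\frac1{j+j'+1},\qquad \mathbb E[\bar e_i\bar e_{i'}]=\lambda(i,i'),\qquad \mathbb E[\bar e_i\bar o_j]=0 .$$

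*Proof.* By Lemma 2 and multilinearity, the joint moments of the $\xi(f)$ agree up to $O(1/N)$ with those of the Gaussians $\sum_{k\ge1}\hat f_k\zeta_k$. These have covariance $\sum_{k\ge1}k\hat f_k\hat g_k$.

Take $f=x^a$ and $g=x^b$. Since $\xi(1)=0$ and $\lambda(0,\cdot)=0$, we may assume $a,b\ge1$. Let $u_k$ and $v_k$ be the coefficients of $z^k$ in $f'(z+z^{-1})$ and $g'(z+z^{-1})$. The identities $af=xf'$ and $z\frac d{dz}f(z+z^{-1})=(z-z^{-1})f'(z+z^{-1})$ give

$$a\hat f_k=u_{k-1}+u_{k+1},\qquad k\hat f_k=u_{k-1}-u_{k+1},$$

and likewise for $g$. Hence

$$(a+b)\,k\hat f_k\hat g_k=(a\hat f_k)(k\hat g_k)+(k\hat f_k)(b\hat g_k)=2\,(u_{k-1}v_{k-1}-u_{k+1}v_{k+1}).$$

The sum over $k$ telescopes:

$$\sum_{k\ge1}k\hat f_k\hat g_k=\frac{2\,(u_0v_0+u_1v_1)}{a+b}.$$

If $a=2j+1$, then $(u_0,u_1)=(\alpha_j,0)$. If $a=2i$, then $(u_0,u_1)=\big(0,\,2i\binom{2i-1}{i}\big)=(0,\,i(i+1)C_i)$. Dividing by the normalizing constants gives the three stated covariances. ∎

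## 6. Proof of the Theorem

**(a)** If all $k_r\ge1$, then (2) gives $p=\sum_\pi N^{\operatorname{cyc}(\gamma\pi)}$. The sum is empty if $l$ is odd. If $l$ is even, comparing the signs of $\gamma\pi$, $\gamma$ and $\pi$ gives

$$(-1)^{K-\operatorname{cyc}(\gamma\pi)}=(-1)^{K-n}(-1)^m.$$

So $\operatorname{cyc}(\gamma\pi)\equiv m+n\equiv m+q\pmod 2$. Each additional exponent $k_r=0$ multiplies $p$ by $N$ and raises $q$ by one, so these assertions hold in general.

For the recurrence, sort the Wick pairings by the partner of the first factor $X$, and use (1). For fixed matrices $P,Q$, the covariance of $X$ gives

$$\mathbb E\operatorname{Tr}(XPXQ)=\operatorname{Tr}P\operatorname{Tr}Q,\qquad \mathbb E[\operatorname{Tr}(XP)\operatorname{Tr}(XQ)]=\operatorname{Tr}(PQ).$$

So a partner at position $s+1$ of the first trace splits that trace into $\operatorname{Tr}X^{s-1}\operatorname{Tr}X^{k_1-s-1}$. Each of the $k_r$ partners in the $r$th trace merges the two traces into $\operatorname{Tr}X^{k_1+k_r-2}$. This is the recurrence. It is not used below.

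**(b)** By (5), Lemma 3 and Wick's formula,

$$\frac{p(N)}{N^{m+q}}\longrightarrow C_I\,\alpha_J\,\mathbb E\prod_s\bar o_{j_s}=C_I\,\alpha_J\,\mu(J).$$

For even $l$ this limit is positive. Since $p$ is a polynomial, this gives both its degree and its leading coefficient.

**(c)** By (a) and (b), $p_{2i}=C_iN^{i+1}+c_iN^{i-1}+O(N^{i-3})$. By (5), this says that $\mathbb Ee_i=c_i/(C_iN)+O(N^{-3})$. Expanding the product $\Phi$ and applying Lemma 3 gives

$$\mathbb E\Phi=1+\frac1{N^2}\Big(\sum_r\frac{c_{i_r}}{C_{i_r}}+\sum_{r<s}\lambda(i_r,i_s)\Big)+O(N^{-3}).$$

Multiply by $C_IN^{m+q}$.

**(d)** The symmetry $X\mapsto-X$ multiplies $\operatorname{Cov}(F,F')$ by $(-1)^{l+l'}$, which proves the first assertion.

Correlation coefficients are unchanged by increasing affine maps. So we may replace $F$ by $W=\Phi$ if $l>0$, and by $W=N(\Phi-1)$ if $l=0$. Define $W'$ from $F'$ in the same way. In both cases $W$ is a fixed polynomial in $1/N$, the $e_i$ and the $o_j$. By Lemma 3, $\operatorname{Cov}(W,W')\to\operatorname{Cov}(\bar W,\bar W')$, where

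$$\bar W=\prod_s\bar o_{j_s}\quad\text{if } l>0,\qquad\qquad \bar W=\sum_r\bar e_{i_r}\quad\text{if } l=0.$$

The families $(\bar e_i)$ and $(\bar o_j)$ are jointly Gaussian and uncorrelated with each other, hence independent. Together with Wick's formula, this gives $\operatorname{Cov}(\bar W,\bar W')=R(F,F')$ in all three cases. Taking $F'=F$ gives the limiting variances.

It remains to check that $R(F,F)>0$. If $l>0$, then $\mu(JJ)-\mu(J)^2$ is the sum over those pairings that connect the two copies of $J$. This is a nonempty sum of positive terms. If $l=0$, then some $i_r$ is positive because $F$ is nonconstant, and $R(F,F)\ge\lambda(i_r,i_r)>0$.

**(e)** By (4), the product inside the expectation is $\prod_r\big(\sigma(f_r)+\xi(f_r)/N\big)$. The joint moments of the $\xi(f_r)$ are bounded by Lemma 2, so the expectation tends to $\prod_r\sigma(f_r)$. Finally, setting $z=e^{\mathrm i\theta}$ and $x=2\cos\theta$ gives

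$$\sigma(f)=\hat f_0-\hat f_2=\frac1\pi\int_0^\pi f(2\cos\theta)(1-\cos2\theta)\,d\theta=\frac1{2\pi}\int_{-2}^2f(x)\sqrt{4-x^2}\,dx .\qquad ∎$$
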